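\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\Ce}{\mathcal C_\epsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\ig}{\int_\Gamma}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}

\title{Boundary layer solutions of charge conserving Poisson--Boltzmann equations: domains of finite perimeter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study electroneutral charge conserving Poisson--Boltzmann (CCPB) equations for multispecies ions, with a small parameter $\e$ and Robin boundary conditions. On an interval, Lee, Lee, Hyon, Lin and Liu obtained nonlinear formulas for the limits of the interior and boundary potentials. We prove these formulas on every bounded open set of finite perimeter in $\R^n$, for every bounded measurable applied potential, when the Stern layer has thickness of order $\e$. For arbitrary Stern coefficients, including Dirichlet and mixed conditions, we give a necessary and sufficient condition in terms of one linear problem. The Dirichlet problem satisfies this condition on every Lipschitz domain. It violates it on a domain whose boundary has finite area and is smooth except at two points, and there the interior potential has no limit. We also explain the monotone and non-monotone dependence of the interior potential on the Stern layer which had been observed numerically.
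\end{abstract}

\section{Introduction}

An electrolyte enclosed by walls which ions cannot cross keeps a fixed amount of each ionic species. Its equilibrium potential therefore solves a nonlocal equation, the charge conserving Poisson--Boltzmann (CCPB) equation \cite{LHLL,WXL}. When the Debye length is small, the potential is almost constant in the interior and varies rapidly in electric double layers along the walls. The interior constant is selected by the requirement that the charges of these layers cancel. Real walls have corners, insulating parts and nonuniform potentials. The purpose of this paper is to decide when the constant can still be computed as if every piece of the wall were flat.

Let $\Omega\subset\R^n$, $n\ge1$, be a bounded open set of finite perimeter. We write $\Gamma$ for its reduced boundary, $\nu$ for the outer normal, and $\sigma$ for the measure $\mathcal H^{n-1}$ on $\Gamma$. For a Lipschitz domain, $\Gamma=\partial\Omega$ up to a null set. The CCPB equation is
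\begin{equation}\label{ccpb}
-\e^2\Delta\phi_\e=\rho_\e:=\sum_{i=1}^I\frac{z_im_i\,e^{-z_i\phi_\e}}{\io e^{-z_i\phi_\e}\,dx}\quad\text{in }\Omega ,
\end{equation}
where $z_i\neq0$ are the valences and $m_i>0$ the total concentrations. We always assume global electroneutrality,
\begin{equation}\label{neutral}
\sum_{i=1}^I z_im_i=0 .
\end{equation}
The Stern layer is modeled by the Robin condition (cf.\ \cite{BCB})
\begin{equation}\label{robin}
\phi_\e+\eta_\e(x)\,\partial_\nu\phi_\e=g(x)\quad\text{on }\Gamma,
\end{equation}
with an applied potential $g\in L^\infty(\sigma)$. The coefficient $\eta_\e$ is any measurable function with values in $[0,\infty]$ which is not almost everywhere infinite. The values $0$ and $\infty$ give the Dirichlet and the homogeneous Neumann condition. We let $\e$ run through a sequence tending to zero, and suppose that
\[
\lambda_\e:=\e/\eta_\e\longrightarrow\lambda=1/\gamma\in[0,\infty]\quad\text{a.e.\ on }\Gamma .
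\]
Thus $\gamma(x)$ measures the Stern layer against the Debye length. The limit is described by
\begin{equation}\label{Fq}
F(s)=\frac1{|\Omega|}\sum_{i=1}^I m_i(e^{-z_is}-1),\qquad q(s)=\operatorname{sgn}(s)\sqrt{2F(s)},\qquad \kappa=\sqrt{F''(0)} .
\end{equation}
By \eqref{neutral}, $F(0)=F'(0)=0$, so $q$ is smooth and $q'>0$. The function $q$ is Grahame's relation between the charge and the potential drop of a flat double layer \cite{Gr}.

\subsection{Asymptotic behavior on intervals and smooth domains}

Let $\Omega=(-1,1)$ and $g(\pm1)=\pm\phi_0^+$ with $\phi_0^+>0$, and let $\eta_\e$ take the same value at both ends. The main theorem of Lee, Lee, Hyon, Lin and Liu \cite{LLHLL} states that $\phi_\e(\pm1)\to\pm t$ and $\phi_\e\to c$ in $(-1,1)$. Here $t=c=0$ if $\gamma=\infty$, and otherwise
\begin{equation}\label{oneD}
\phi_0^+-t=\gamma\,q(t-c),\qquad F(t-c)=F(-t-c),\qquad |c|<t\le\phi_0^+ .
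\end{equation}
It also states that $t$ decreases from $\phi_0^+$ to $0$ as $\gamma$ increases. The case of two monovalent species goes back to \cite{LHLL}. Two problems are left open in \cite{LLHLL}: the extension to several dimensions, and a justification of the monotone and non-monotone graphs of $c(\gamma)$ computed there.

The closest work on the first problem is due to Lyu and Lin \cite{LyuLin}. They treat smooth multiply connected domains on which $g$ and $\gamma>0$ are constant along each boundary component. They identify the interior limit and obtain a two-term expansion involving the mean curvature. In the same setting, Lin and Lyu \cite{LinLyu} study the linearized operator and small non-neutral perturbations. For two monovalent species and smooth Dirichlet data on a smooth domain, Constantin, Ignatova and Lee \cite{CIL} prove that $\rho_\e\to0$ locally uniformly; their theorem does not give the limit of the potential. We know of no result on \eqref{oneD} for nonsmooth boundaries, and of no answer to the second problem.

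\subsection{The main results}

As is usual for Robin problems on rough sets (cf.\ \cite{Da}), we work in the closure $V$ in $H^1(\Omega)\times L^2(\sigma)$ of the pairs $(v|_\Omega,v|_\Gamma)$ with $v$ Lipschitz on $\R^n$. For a Lipschitz domain, $V=H^1(\Omega)$ with the usual trace. Let $V_b$ consist of the bounded elements of $V$. By the solution of \eqref{ccpb}--\eqref{robin} we mean the minimizer in $V_b$ of
\begin{equation}\label{energy}
E_\e[v]=\frac{\e^2}2\io|\nabla v|^2dx+\sum_{i=1}^Im_i\log\io e^{-z_iv}dx+\frac\e2\ig\lambda_\e(v-g)^2d\sigma ,
\end{equation}
where $\infty\cdot0=0$. We call $g$ \emph{admissible} if $E_\e\not\equiv\infty$ for each $\e$. This is automatic if $\lambda_\e\in L^1(\sigma)$ or if $g$ is Lipschitz.

\begin{proposition}\label{exist}
For admissible $g$ there is a unique solution, and $\inf g\le\phi_\e\le\sup g$. There is a unique $c_\e\in[\inf g,\sup g]$ at which the right side of \eqref{ccpb}, as a function of the value of $\phi_\e$, vanishes. For constants $C,a>0$ independent of $\e$ and $\eta_\e$,
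\begin{equation}\label{interior}
|\phi_\e(x)-c_\e|\le Ce^{-a\dist(x,\partial\Omega)/\e}\quad\text{for }x\in\Omega .
\end{equation}
\end{proposition}

Suppose that $\lambda$ is not a.e.\ zero. The counterpart of \eqref{oneD} is the following system for a constant $c$ and a function $t$ on $\Gamma$:
\begin{equation}\label{law}
g(x)-t(x)=\gamma(x)\,q\big(t(x)-c\big),\qquad \ig q\big(t(x)-c\big)\,d\sigma=0 ,
\end{equation}
where $t(x)=c$ if $\gamma(x)=\infty$. It has exactly one solution (see Section~\ref{sec2}). Let $U(s;\tau)$ solve $\partial_sU=-q(U)$ with $U(0;\tau)=\tau$. We say that \emph{the planar law holds for $g$} if the following statements are true as $\e\downarrow0$.
\begin{itemize}
\item[(P1)] $c_\e\to c$. By \eqref{interior}, this means that $\phi_\e\to c$ locally uniformly in $\Omega$.
\item[(P2)] For every $G\in C^2(\R)$ with $G(0)=0$ and every Lipschitz function $\zeta$,
\[
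\frac1\e\io\zeta\,G(\phi_\e-c_\e)\,dx\longrightarrow\ig\zeta(x)\int_0^\infty G\big(U(s;t(x)-c)\big)\,ds\,d\sigma(x).
\]
\item[(P3)] For every $R>0$,
\[
\ig\int_{\{|y|<R,\ x+\e y\in\Omega\}}\Big|\phi_\e(x+\e y)-c_\e-U\big(|y\cdot\nu(x)|;t(x)-c\big)\Big|^2dy\,d\sigma(x)\longrightarrow0 .
\]
\end{itemize}
Statement (P2) gives the charge of the layer ($G=-F'$) and the amount of each species stored in it ($G=e^{-z_is}-1$). Statement (P3) gives its profile.

\begin{theorem}\label{main}
Let $g\in L^\infty(\sigma)$ be admissible.
\begin{itemize}
\item[(i)] If $\lambda_\e\to\lambda\not\equiv0$ in $L^1(\sigma)$, then the planar law holds and $\phi_\e\to t$ in $L^2(\sigma)$.
\item[(ii)] Let $\Omega$ be a Lipschitz domain. If $\sup\eta_\e\le C\inf\eta_\e$ and $\sup\eta_\e=o(\e)$, where $\eta_\e\equiv0$ is allowed, then the planar law holds and $\phi_\e\to t=g$ in $L^2(\sigma)$.
\item[(iii)] Let $\Omega$ be a Lipschitz domain and $D\subset\partial\Omega$ a closed set. If $\lambda\not\equiv0$, $\lambda=\infty$ on $D$, $\lambda_\e\to\lambda$ in $L^1(\Gamma\setminus D)$, and $g$ is continuous, then the planar law holds.
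\item[(iv)] If $\lambda_\e\to0$ and $\lambda_\e/\ig\lambda_\e\,d\sigma\to\hat\lambda$ in $L^1(\sigma)$, then $\phi_\e\to\ig\hat\lambda g\,d\sigma$ locally uniformly in $\Omega$ and in $L^2(\sigma)$.
\end{itemize}
\end{theorem}

\begin{remark}
Parts (i) and (iv) need nothing of $\Omega$ beyond finite perimeter. For constant $\eta_\e$ on a Lipschitz domain, parts (i), (ii) and (iv) cover the whole range $0\le\gamma\le\infty$, and on an interval \eqref{law} reduces to \eqref{oneD}. Part (iii) covers Dirichlet electrodes joined by insulating walls. For a $1{:}1$ electrolyte with $\gamma=0$, \eqref{law} gives $e^c=\ig e^{g/2}d\sigma\big/\ig e^{-g/2}d\sigma$.
\end{remark}

It is natural to ask whether the hypotheses of (ii) and (iii) can be dropped. We answer this by an exact criterion, which involves only the linear Debye--H\"uckel problem at unit potential. Put
\begin{equation}\label{cap}
\Ce=\min_{w\in V}\left\{\io\Big(\e|\nabla w|^2+\frac{\kappa^2}\e w^2\Big)dx+\ig\lambda_\e(1-w)^2d\sigma\right\},\qquad \theta=\frac{\kappa}{1+\kappa\gamma}.
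\end{equation}
Thus $\Ce$ is the scaled capacitance of the wall, and $\theta$ is the capacitance per unit area of a flat wall. Let $w_\e$ be the minimizer. If $\lambda_\e\in L^1(\sigma)$, let $p_\e=\lambda_\e(1-w_\e)$ be the corresponding surface charge.

\begin{theorem}\label{criterion}
Let $n\ge2$, let $\Omega$ be any bounded open set of finite perimeter, and let $\lambda\not\equiv0$.
\begin{itemize}
\item[(i)] The planar law holds for every continuous admissible $g$ if and only if $\Ce\to\ig\theta\,d\sigma$.
\item[(ii)] Suppose that $\lambda_\e\in L^1(\sigma)$ for each $\e$. The planar law holds for every $g\in L^\infty(\sigma)$ if and only if the functions $p_\e$ are uniformly integrable on $\Gamma$.
\end{itemize}
In both parts, the sufficiency also holds for $n=1$.
\end{theorem}

The criterion can fail, and then even (P1) may be lost.

\begin{theorem}\label{example}
Let $n\ge2$, $A>0$ and $\eta_\e\equiv0$. There are a bounded domain $\Omega$, whose boundary has finite area and is smooth except at two points, a Lipschitz function $g$ with $|g|\le A$, and a sequence $\e_k\downarrow0$ such that, for every electrolyte satisfying \eqref{neutral},
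\[
\phi_{\e_k}(x)-(-1)^kA\longrightarrow0\quad\text{for every }x\in\Omega .
\]
\end{theorem}

On the same domain the planar law holds for $\eta_\e=\gamma\e$ with any $\gamma\in(0,\infty)$, by Theorem~\ref{main}(i).

Our last result concerns $c(\gamma)$ in \eqref{oneD}. The equation $F(t-c)=F(-t-c)$ defines a function $c=Y(t)$ on $(0,\infty)$ which depends only on the electrolyte. Since $t(\gamma)$ is decreasing, the turning points of $c(\gamma)=Y(t(\gamma))$ correspond to those of $Y$ in $(0,\phi_0^+)$. Let $k_1<\dots<k_K$ be the distinct values of $|z_i|$, and let $m_j^\pm\ge0$ be the total concentration with valence $\pm k_j$. Set
\[
\ell_j=\frac1{2k_j}\log\frac{m_j^-}{m_j^+}\in[-\infty,\infty],\qquad S=\sum_{i=1}^Im_iz_i^3 .
\]
If all $\ell_j$ vanish, then $Y\equiv0$, and we exclude this case.

\begin{theorem}\label{turning}
\begin{itemize}
\item[(i)] If the sequence $(\ell_j)$ is nondecreasing, then $Y'>0$ on $(0,\infty)$.
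\item[(ii)] Let $(\ell_j)$ be first nondecreasing and then nonincreasing, but not monotone. If $S\ge0$, then $Y'<0$ on $(0,\infty)$. If $S<0$, there is $t_*>0$ such that $Y'>0$ on $(0,t_*)$ and $Y'<0$ on $(t_*,\infty)$.
\item[(iii)] For any $K\ge3$ and any $k_1<\dots<k_K$, some neutral electrolyte with these absolute valences gives a function $Y$ with at least $K-2$ local extrema.
\end{itemize}
\end{theorem}

Reversing all valences reverses the signs of $Y$, $\ell_j$ and $S$. Hence (i) and (ii) settle every electrolyte with $K\le3$, and every electrolyte with a single anion or a single cation species.

The proofs use no boundary coordinates. The lower bound for the energy adapts Modica's treatment of boundary contact energies \cite{Mo}; see \cite{CG} for contact terms on nonsmooth domains. The upper bound uses a convolution approximation of the perimeter, as in \cite{Dav,MW}. Large values of $\lambda_\e$ are handled by an $L^1$ estimate of the type introduced by Brezis and Strauss \cite{BS}, weighted with $1-w_\e$. The example exploits the large capacity of small holes, familiar from \cite{CM}.

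In Section~\ref{sec2} we reduce \eqref{ccpb} to a local equation, which is analyzed in Section~\ref{sec3}. Theorems~\ref{main} and~\ref{criterion} are proved in Section~\ref{sec4}, Theorem~\ref{example} in Section~\ref{sec5}, and Theorem~\ref{turning} in Section~\ref{sec6}. The Appendix states the results (A1)--(A4) which we quote.

\section{Reduction to a local equation: Proof of Proposition~\ref{exist}}\label{sec2}

Dividing \eqref{ccpb} by $\kappa^2$ replaces $(\e,m_i,\lambda_\e)$ by $(\e/\kappa,m_i/\kappa^2,\lambda_\e/\kappa)$ and preserves all our statements. So we assume $\kappa=1$, which gives $\theta=\lambda/(1+\lambda)\in[0,1]$. We omit $dx$ and $d\sigma$ from integrals over $\Omega$ and $\Gamma$, and write
\[
\langle v,\xi\rangle_\e=\io\big(\e\nabla v\cdot\nabla\xi+\e^{-1}v\xi\big),\qquad\|v\|_\e^2=\langle v,v\rangle_\e .
\]
By (A1) and density,
\begin{equation}\label{gauss}
\io(\nabla v\cdot X+v\dv X)=\ig v\,X\cdot\nu\quad\text{for }v\in V,\ X\in C^1_c(\R^n;\R^n).
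\end{equation}
Hence the trace of $v\in V$ is determined by $v|_\Omega$. Since $V$ is weakly closed, it is stable under composition with Lipschitz functions. In particular, $V_b$ is an algebra and a lattice, and inequalities in $\Omega$ pass to the traces.

\begin{proof}[Proof of Proposition~\ref{exist}]
Let $H[v]$ be the middle term of \eqref{energy}, and let $\rho[v]$ be the right side of \eqref{ccpb} evaluated at $v$. By H\"older's inequality, $H$ is convex, and strictly so in nonconstant directions. Its derivative is $-\rho[v]$. The density $\rho[v]$ has integral zero and is a strictly decreasing function of the value of $v$. So $\rho[v]\le0$ wherever $v$ equals its supremum. For $v_*=\min\{v,\sup g\}$ it follows that
\[
H[v]\ge H[v_*]-\io\rho[v_*](v-v_*)\ge H[v_*].
\]
Therefore $E_\e[v_*]\le E_\e[v]$, and the same holds for truncation at $\inf g$. On the closed convex set $\{\inf g\le v\le\sup g\}$, the functional $E_\e$ is convex, lower semicontinuous and coercive in $V$. Hence a minimizer exists. Two minimizers differ by a constant, and this constant is zero because $\lambda_\e\not\equiv0$. (For smooth domains, compare \cite{Lee}.)

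The valences have both signs and $\io\rho_\e=0$, so $c_\e$ exists, is unique, and lies in $[\inf g,\sup g]$. Put
\[
u_\e=\phi_\e-c_\e,\quad \psi_\e=g-c_\e,\quad b_{i,\e}=\frac{m_i}{\io e^{-z_iu_\e}},\quad F_\e(s)=\sum_ib_{i,\e}(e^{-z_is}-1).
\]
Then $\rho_\e=-F_\e'(u_\e)$ and $F_\e(0)=F_\e'(0)=0$. The Euler--Lagrange equation reads
\begin{equation}\label{local}
\e\io\nabla u_\e\cdot\nabla\xi+\frac1\e\io F_\e'(u_\e)\xi=\ig\lambda_\e(\psi_\e-u_\e)\xi
\end{equation}
for all $\xi\in V_b$ with $\ig\lambda_\e\xi^2<\infty$. Since $|u_\e|\le2\sup|g|$, the $b_{i,\e}$ are bounded above and away from zero. Thus $F_\e''\ge k_0$ on $\R$, with $k_0\in(0,1]$ independent of $\e$ and $\eta_\e$.

On a ball contained in $\Omega$ with center $x$, compare $\pm u_\e$ with a multiple of the radial function $y\mapsto\int_{S^{n-1}}e^{\sqrt{k_0}(y-x)\cdot\omega/\e}d\omega$. The maximum principle gives \eqref{interior} with $a=\sqrt{k_0}/2$.
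\end{proof}

By \eqref{interior}, $b_{i,\e}\to m_i/|\Omega|$. Hence
\begin{equation}\label{Fconv}
F_\e''/F''\to1\quad\text{uniformly on }\R ,
\end{equation}
and by integration the same is true of $F_\e'/F'$ and $F_\e/F$.

For $\theta\in[0,1]$ and $\psi\in\R$, let $\tau=T(\theta,\psi)$ be the unique root of
\begin{equation}\label{stern}
(1-\theta)\,q(\tau)=\theta\,(\psi-\tau).
\end{equation}
It lies between $0$ and $\psi$, depends continuously on $(\theta,\psi)$, and is strictly increasing in $\psi$ when $\theta>0$. System \eqref{law} says that $t-c=T(\theta,g-c)$ and
\begin{equation}\label{balance}
\ig q\big(T(\theta,g-c)\big)=0 .
\end{equation}
If $\lambda\not\equiv0$, the left side is continuous and strictly decreasing in $c$. It is nonnegative at $\inf g$ and nonpositive at $\sup g$. So \eqref{law} has exactly one solution.

\begin{lemma}\label{reduction}
Given countably many admissible data, there are $N_\e\to\infty$ such that replacing $\lambda_\e$ by $\min\{\lambda_\e,N_\e\}$ changes $\Ce$ by $o(1)$ and, for each datum, changes $c_\e$ by $o(\e)$ and $\phi_\e$ by $o(\e)$ in $L^1(\Omega)$.
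\end{lemma}

\begin{proof}
Fix $\e$ and let $N\to\infty$. The minimizers for $\min\{\lambda_\e,N\}$ are bounded in $L^\infty$ and in $V$. By lower semicontinuity and monotone convergence, every weak limit point minimizes $E_\e$. By compactness on balls, the minimizers converge to $\phi_\e$ in $L^1(\Omega)$. The normalizing integrals in \eqref{ccpb} then converge, and so does the zero of the right side. The same argument shows that the minima in \eqref{cap} increase to $\Ce$. A diagonal choice of $N_\e$ completes the proof.
\end{proof}

\section{Boundary layers of the local equation}\label{sec3}

In this section $0\le\lambda_\e\in L^1(\sigma)$, and we study \eqref{local} by itself. The functions $F_\e$ and $F$ are either those of Section~\ref{sec2} or all equal to $s^2/2$. The data are $\psi_\e=\psi+a_\e$, with $\psi\in L^\infty(\sigma)$ and constants $a_\e\to0$. The solution $u_\e$ is the unique minimizer of
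\[
J_\e[v]=\io\Big(\frac\e2|\nabla v|^2+\frac1\e F_\e(v)\Big)+\frac12\ig\lambda_\e(v-\psi_\e)^2 ,
\]
and truncation shows that $|u_\e|\le\sup|\psi_\e|$. The choice $F_\e=s^2/2$, $\psi_\e=1$ gives $w_\e$. Thus $0\le w_\e\le1$ and
\begin{equation}\label{weq}
\langle w_\e,\xi\rangle_\e=\ig p_\e\xi\quad(\xi\in V_b),\qquad \|w_\e\|_\e^2\le\Ce=\ig p_\e=\frac1\e\io w_\e ,
\end{equation}
where the last two identities follow from $\xi=w_\e$ and $\xi=1$.

We say that a uniformly bounded sequence $u_\e$ \emph{has layer $\tau$} if (P2) and (P3) hold with $u_\e$ in place of $\phi_\e-c_\e$ and $\tau\in L^\infty(\sigma)$ in place of $t-c$. Note that
\begin{equation}\label{hatG}
\int_0^\infty G(U(s;\tau))\,ds=\int_0^\tau\frac{G(r)}{q(r)}\,dr,
\end{equation}
and that this equals $q(\tau)$ for $G=F'=qq'$.

\subsection{Two stability estimates}

\begin{lemma}\label{closed}
Let $u_\e,u_\e^j,\tau^j$ be uniformly bounded, and let $\tau^j\to\tau$ a.e.\ on $\Gamma$.
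\begin{itemize}
\item[(i)] If $u_\e^j$ satisfies (P3) with $\tau^j$ and $\lim_j\limsup_\e\e^{-1}\io|u_\e-u_\e^j|^2=0$, then $u_\e$ satisfies (P3) with $\tau$.
\item[(ii)] If $u^j_\e$ has layer $\tau^j$ and $\lim_j\limsup_\e\e^{-1}\io|u_\e-u_\e^j|=0$, then $u_\e$ has layer $\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Gamma_m$ be the set of $x\in\Gamma$ such that $\sigma(B_r(x))\le mr^{n-1}$ for all $r>0$. By (A1), $\Gamma_m\uparrow\Gamma$. A ball of radius $R\e$ meets $\Gamma_m$ in a set of measure at most $m(2R\e)^{n-1}$. Extend $e=u_\e-u_\e^j$ by zero outside $\Omega$. Fubini's theorem gives
\[
\ig\int_{|y|<R}e(x+\e y)^2\,dy\,d\sigma(x)\le C_R\Big(\sigma(\Gamma\setminus\Gamma_m)+\frac m\e\io e^2\Big).
\]
Letting $\e\to0$, then $j\to\infty$, then $m\to\infty$ proves (i). Part (ii) follows from (i), from \eqref{hatG}, and from the fact that $G$ is locally Lipschitz.
\end{proof}

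In particular, the replacement in Lemma~\ref{reduction} does not affect the planar law.

\begin{lemma}\label{kato}
Let $k\in L^\infty(\Omega)$ with $k\ge k_0$, let $f\in L^1(\sigma)$, and let $e\in V_b$ satisfy
\[
\e\io\nabla e\cdot\nabla\xi+\frac1\e\io ke\xi+\ig\lambda_\e e\xi=\ig f\xi\quad\text{for all }\xi\in V_b .
\]
Then $\displaystyle\frac{k_0}\e\io|e|\le\ig|f|(1-w_\e)$.
\end{lemma}

\begin{proof}
Let $h(s)=\sqrt{s^2+\delta^2}-\delta$. Take $\xi=(1-w_\e)h'(e)$ here and $\xi=h(e)$ in \eqref{weq}, and add. The terms containing $\nabla w_\e\cdot\nabla h(e)$ cancel. Since $h''\ge0$ and $|h'|\le1$, we obtain
\[
\frac1\e\io\big[k(1-w_\e)\,e\,h'(e)+w_\e h(e)\big]+\ig p_\e\big[e\,h'(e)-h(e)\big]\le\ig|f|(1-w_\e).
\]
The boundary integral on the left is nonnegative. Let $\delta\to0$ and use $k(1-w_\e)+w_\e\ge k_0$.
\end{proof}

With $e=u_\e$, $k=F_\e'(u_\e)/u_\e$ and $f=\lambda_\e\psi_\e$, this gives $\e^{-1}\io|u_\e|\le C\,\Ce$. Hence, by \eqref{Fconv},
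\begin{equation}\label{swap}
\frac1\e\io|F_\e'(u_\e)-F'(u_\e)|=o(1)\,\Ce .
\end{equation}

\subsection{Energy bounds}

By (A1), we can choose $X_\e\in C^1_c(\R^n;\R^n)$ with $|X_\e|\le1$ and $\ig(1-X_\e\cdot\nu)\to0$. Changing the field slowly enough as $\e\to0$, we also arrange that $\e\sup|\dv X_\e|\to0$. Put $\Phi(s)=\int_0^sq$.

\begin{lemma}\label{calib}
Let $v_\e\in V_b$ be uniformly bounded, with $\|v_\e\|_\e\le C$. If $B(x,s)$ is $C^1$ and $|B|+|\nabla_xB|\le Cs^2$ on bounded sets, then
\begin{equation}\label{cal1}
\io\partial_sB(x,v_\e)\,X_\e\cdot\nabla v_\e=\ig B(x,v_\e)+o(1).
\end{equation}
Consequently
\begin{equation}\label{cal2}
\io\Big(\frac\e2|\nabla v_\e|^2+\frac1\e F(v_\e)\Big)\ge\ig\Phi(v_\e)-o(1),\qquad\|v_\e\|_\e^2\ge\ig v_\e^2-o(1).
\end{equation}
Moreover, if $v_\e$ are uniformly bounded Lipschitz functions on $\R^n$ and $\int_{\R^n}(\e|\nabla v_\e|^2+\e^{-1}v_\e^2)\le C$, then
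\begin{equation}\label{cal3}
\|v_\e\|_\e^2\le\int_{\R^n}\big(\e|\nabla v_\e|^2+\e^{-1}v_\e^2\big)-\ig v_\e^2+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{gauss} to $B(x,v_\e)$ and $X_\e$. The error in \eqref{cal1} is at most
\[
C(1+\sup|\dv X_\e|)\io v_\e^2+C\ig(1-X_\e\cdot\nu),
\]
which tends to zero. The first inequality in \eqref{cal2} follows with $B=\Phi$, because $\frac\e2|\nabla v|^2+\frac1\e F(v)\ge|q(v)||\nabla v|$. The second is the case $F=s^2/2$. The same argument on $\R^n\setminus\Omega$, with $-X_\e$, gives \eqref{cal3}.
\end{proof}

The next function replaces $e^{-\dist(x,\partial\Omega)/\e}$, which may have too much energy on a rough set.

\begin{lemma}\label{yukawa}
There are Lipschitz functions $\hat w_\e:\R^n\to[0,1]$ such that
\begin{equation}\label{blow}
\hat w_\e(x+\e y)\to e^{-|y\cdot\nu(x)|}\quad\text{for all }x\in\Gamma,\ y\in\R^n,
\end{equation}
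and, for every $A\in C(\overline\Omega\times[0,1])$,
\begin{equation}\label{cake}
\lim_{\e\downarrow0}\ \e\io A(x,\hat w_\e)|\nabla\hat w_\e|^2=\lim_{\e\downarrow0}\ \frac1\e\io A(x,\hat w_\e)\hat w_\e^2=\ig\int_0^1A(x,r)\,r\,dr .
\end{equation}
\end{lemma}

\begin{proof}
Let $Z_\e$ be the convolution kernel of $(1-\e^2\Delta)^{-1}$ on $\R^n$. It is a radial probability density, its one-dimensional marginals are $(2\e)^{-1}e^{-|s|/\e}$, and $\nabla Z_\e\in L^1$. Let $\chi$ be the indicator function of $\Omega$, and set
\[
h_\e=Z_\e*\chi,\qquad\hat w_\e=2\min\{h_\e,1-h_\e\}.
\]
The blow-up of $\Omega$ at $x\in\Gamma$ is a half-space by (A1), and the formula for the marginals gives \eqref{blow}.

Test $h_\e-\e^2\Delta h_\e=\chi$ with $h_\e$, and then use the translation estimate in (A1). This gives
\begin{align*}
\int_{\R^n}\big(\e^2|\nabla h_\e|^2+(\chi-h_\e)^2\big)&=\io(1-h_\e)=\frac12\int_{\R^n}Z_\e(y)\,\|\chi(\cdot-y)-\chi\|_{L^1}\,dy\\
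&\le\frac12\ig\int_{\R^n}Z_\e(y)\,|y\cdot\nu|\,dy=\frac\e2\,\sigma(\Gamma).
\end{align*}
Since $\hat w_\e\le2|\chi-h_\e|$ and $|\nabla\hat w_\e|\le2|\nabla h_\e|$, the integral over $\R^n$ in \eqref{cal3} is at most $2\sigma(\Gamma)$ for $v_\e=\hat w_\e$. By \eqref{blow}, $\hat w_\e\to1$ on $\Gamma$. Hence $\|\hat w_\e\|_\e^2\le\sigma(\Gamma)+o(1)$. Using \eqref{cal1} with $B=s^2$, we get
\[
\frac1\e\io\Big(|\e\nabla\hat w_\e-\hat w_\e X_\e|^2+(1-|X_\e|^2)\hat w_\e^2\Big)=\|\hat w_\e\|_\e^2-2\io\hat w_\e X_\e\cdot\nabla\hat w_\e\longrightarrow0 .
\]
Therefore the three functions $\e|\nabla\hat w_\e|^2$, $\e^{-1}\hat w_\e^2$ and $\hat w_\e X_\e\cdot\nabla\hat w_\e$, which are bounded in $L^1(\Omega)$, differ by $o(1)$ in that norm. For $A\in C^1$, \eqref{cake} now follows from \eqref{cal1} with $B(x,s)=\int_0^sA(x,r)r\,dr$. Uniform approximation gives the general case.
\end{proof}

\subsection{Coefficients which converge in $L^1$}

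\begin{proposition}\label{integrable}
Let $\lambda_\e\to\lambda$ in $L^1(\sigma)$, where $\lambda\equiv0$ is allowed, and let $\tau=T(\theta,\psi)$. Then $u_\e\to\tau$ in $L^2(\sigma)$, and $u_\e$ has layer $\tau$. In particular, $\Ce\to\ig\theta$.
\end{proposition}

\begin{proof}
Let $J_0[v]=\ig\big(\Phi(v)+\frac\lambda2(v-\psi)^2\big)$. By \eqref{stern}, $q(\tau)=\lambda(\psi-\tau)$, so $\tau$ minimizes the integrand at each point. Since $J_\e[u_\e]\le J_\e[0]\le C$, we have $\|u_\e\|_\e\le C$. By \eqref{Fconv} and \eqref{cal2},
\begin{equation}\label{liminf}
\liminf_{\e\downarrow0}J_\e[u_\e]\ge J_0[\tau].
\end{equation}

To construct competitors, put
\[
L(s)=s\exp\int_0^s\Big(\frac1{q(r)}-\frac1r\Big)dr,\qquad\Theta(r,s)=L^{-1}\big(rL(s)\big).
\]
Since $q'(0)=1$, the function $L$ is smooth, and $L'=L/q>0$. So $\Theta$ is smooth on $[0,1]\times\R$, and
\[
\Theta(0,s)=0,\qquad\Theta(1,s)=s,\qquad r\Theta_r=q(\Theta),\qquad\Theta(e^{-y},s)=U(y;s).
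\]
Choose uniformly bounded $\tau^j\in C^1_c(\R^n)$ with $\tau^j\to\tau$ a.e.\ on $\Gamma$, and let $v^j_\e=\Theta(\hat w_\e,\tau^j)$. Then $\nabla v_\e^j=\Theta_r\nabla\hat w_\e+O(1)$ for fixed $j$, and $2F(v_\e^j)=\Theta_r^2\hat w_\e^2$. Moreover,
\[
\int_0^1\Theta_r^2\,r\,dr=\int_0^1q(\Theta)\Theta_r\,dr=\Phi(\tau^j).
\]
By \eqref{cake} with $A=\Theta_r^2$, and since $v_\e^j\to\tau^j$ on $\Gamma$, we find $J_\e[v_\e^j]\to J_0[\tau^j]$. As $u_\e$ solves \eqref{local} and $F_\e''\ge k_0$, we have $J_\e[v]-J_\e[u_\e]\ge\frac{k_0}2\|v-u_\e\|_\e^2$. With \eqref{liminf}, this gives
\begin{equation}\label{close}
\limsup_{\e\downarrow0}\|u_\e-v_\e^j\|_\e^2\le\frac2{k_0}\big(J_0[\tau^j]-J_0[\tau]\big)\longrightarrow0\quad\text{as }j\to\infty .
\end{equation}
Applying the second inequality in \eqref{cal2} to $u_\e-v_\e^j$, we see that $u_\e\to\tau$ in $L^2(\sigma)$. By \eqref{blow}, $v_\e^j$ satisfies (P3) with $\tau^j$. So Lemma~\ref{closed}(i) gives (P3) for $u_\e$.

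To prove (P2), suppose first that $G'(0)=0$. Apply \eqref{cake} to the continuous function $A=\zeta(x)\,G(\Theta(r,\tau^j(x)))/r^2$. The substitution $r=e^{-s}$ shows that $v_\e^j$ satisfies (P2) with $\tau^j$. We also have
\[
\frac1\e\io|G(u_\e)-G(v_\e^j)|\le C\|u_\e-v_\e^j\|_\e\big(\|u_\e\|_\e+\|v_\e^j\|_\e\big),
\]
so \eqref{close} gives (P2) for $u_\e$.

Next let $G=F'$, and take $\xi=\zeta$ in \eqref{local}. The gradient term is $O(\e^{1/2})$, and $\Ce\le\ig\lambda_\e\le C$. By \eqref{swap},
\[
\frac1\e\io\zeta F'(u_\e)\longrightarrow\ig\zeta\lambda(\psi-\tau)=\ig\zeta\,q(\tau),
\]
as required by \eqref{hatG}. Every $G$ is the sum of $G'(0)F'$ and a function of the first kind, so (P2) is proved.

Finally, take $F_\e=s^2/2$ and $\psi_\e=1$. Then $w_\e\to\theta$ in $L^2(\sigma)$, and $\Ce=\ig\lambda_\e(1-w_\e)\to\ig\theta$.
\end{proof}

\section{General Stern coefficients: Proof of Theorems~\ref{main} and~\ref{criterion}}\label{sec4}

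Part (i) of Theorem~\ref{criterion} will involve only countably many data at a time. By Lemma~\ref{reduction}, we may therefore assume that $\lambda_\e\in L^1(\sigma)$ for each $\e$. A superscript $N$ refers to the truncated coefficient $\lambda_\e^N=\min\{\lambda_\e,N\}$, to which Proposition~\ref{integrable} applies. We have $\Ce\ge\Ce^N\to\ig\theta^N$ and $0\le\theta-\theta^N\le1/(N+1)$. Hence, in all cases,
\begin{equation}\label{lowerC}
\liminf_{\e\downarrow0}\Ce\ge\ig\theta .
\end{equation}

\subsection{Proof of Theorem~\ref{criterion}: sufficiency}

Under either hypothesis, $\Ce$ is bounded. Pass to a subsequence along which $c_\e\to c_*$, and put $\psi=g-c_*$. We shall prove that
\begin{equation}\label{goal}
u_\e\ \text{has layer}\ T(\theta,\psi).
\end{equation}
This is enough. Indeed, $\io F_\e'(u_\e)=0$ by \eqref{neutral}. Then \eqref{swap} and (P2), with $G=F'$ and $\zeta=1$, show that $c_*$ solves \eqref{balance}. So $c_*=c$, the whole sequence $c_\e$ converges, and \eqref{goal} is the rest of the planar law.

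Let $\tilde\psi$ be a bounded function, to be chosen below, and let $\tilde\psi_\e=\tilde\psi+\psi_\e-\psi$. Let $u_\e^N$ solve \eqref{local} with the same $F_\e$, with coefficient $\lambda_\e^N$, and with datum $\tilde\psi_\e$. By Proposition~\ref{integrable}, it has layer $\tau^N=T(\theta^N,\tilde\psi)$, and its trace tends to $\tau^N$. The difference $u_\e-u_\e^N$ satisfies the hypotheses of Lemma~\ref{kato} with
\[
f=\lambda_\e(\psi-\tilde\psi)+(\lambda_\e-\lambda_\e^N)(\tilde\psi_\e-u_\e^N).
\]
Therefore
\begin{equation}\label{key}
\frac{k_0}\e\io|u_\e-u_\e^N|\le\ig|\psi-\tilde\psi|\,p_\e+\ig(\lambda_\e-\lambda_\e^N)(1-w_\e)\,|\tilde\psi_\e-u_\e^N| .
\end{equation}

\medskip\noindent\textbf{Case 1.} The functions $p_\e$ are uniformly integrable.

Take $\tilde\psi=\psi$. The right side of \eqref{key} is at most $\int_{\{\lambda_\e>N\}}|\psi_\e-u_\e^N|\,p_\e$. On $\{\lambda<N\}$, the indicator of $\{\lambda_\e>N\}$ tends to zero a.e. On $\{\lambda\ge N\}$, we have $|\psi-\tau^N|=|q(\tau^N)|/N\le C/N$. Hence the bounded function
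\[
\mathbf 1_{\{\lambda_\e>N\}}\big(|\psi_\e-u_\e^N|-C/N\big)_+
\]
tends to zero in measure. By uniform integrability, its integral against $p_\e$ tends to zero. So the upper limit of \eqref{key} is $O(1/N)$, and Lemma~\ref{closed}(ii) gives \eqref{goal}.

\medskip\noindent\textbf{Case 2.} The datum $g$ is continuous and $\Ce\to\ig\theta$.

Choose a Lipschitz function $\tilde\psi$ with $|\psi-\tilde\psi|\le1/N$ on $\Gamma$. We may assume $|\tilde\psi_\e|\le M$ on $\R^n$, with $M$ independent of $N$ and $\e$.

\medskip\noindent\textbf{Claim.} \emph{There are a constant $\Lambda$, independent of $N$ and $\e$, and functions $0\le r_\e\in V_b$ with $\|r_\e\|_\e\le C_N\e^{1/2}$, such that $|\tilde\psi_\e-u_\e^N|\le\Lambda(1-w_\e^N)+r_\e$.}

\begin{proof}[Proof of the Claim]
Take $\Lambda\ge2\max\{M,\sup_\e|F_\e'(\pm M)|\}$, and write $u=u_\e^N$, $w=w_\e^N$. We first note that
\[
F_\e'\big(M-\Lambda(1-w)\big)\le\Lambda w .
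\]
Indeed, the left side is nonpositive if $w\le\frac12$, and it is at most $\Lambda/2$ otherwise. Let $r=(\tilde\psi_\e-u-\Lambda(1-w))_+$. Where $r>0$ we have $u\le M-\Lambda(1-w)-r$, and therefore $F_\e'(u)-\Lambda w\le-k_0r$. Testing the equations of $u$ and $w$ with $r$, we get
\begin{align*}
\e\io|\nabla r|^2+\ig\lambda_\e^Nr^2&=\e\io\nabla\tilde\psi\cdot\nabla r+\frac1\e\io\big(F_\e'(u)-\Lambda w\big)r\\
&\le\e^{1/2}\|\nabla\tilde\psi\|_{L^2(\Omega)}\|r\|_\e-\frac{k_0}\e\io r^2 .
\end{align*}
Thus $\|r\|_\e\le C_N\e^{1/2}$. The function $(u-\tilde\psi_\e-\Lambda(1-w))_+$ is estimated in the same way, and we let $r_\e$ be the sum of the two.
\end{proof}

By \eqref{weq}, $\langle w_\e,w_\e^N\rangle_\e=\ig p_\e w_\e^N=\ig p_\e^Nw_\e$. Hence
\[
\ig(\lambda_\e-\lambda_\e^N)(1-w_\e)(1-w_\e^N)=\ig p_\e(1-w^N_\e)-\ig p_\e^N(1-w_\e)=\Ce-\Ce^N .
\]
Also $\ig p_\e r_\e=\langle w_\e,r_\e\rangle_\e\le\Ce^{1/2}\|r_\e\|_\e\to0$. By the Claim, the right side of \eqref{key} is at most
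\[
\frac{\Ce}N+\Lambda(\Ce-\Ce^N)+o(1)\longrightarrow\frac1N\ig\theta+\Lambda\ig(\theta-\theta^N)=O(1/N).
\]
Since $\tau^N\to T(\theta,\psi)$, Lemma~\ref{closed}(ii) again gives \eqref{goal}. \qed

\subsection{Proof of Theorem~\ref{criterion}: necessity}

We linearize in the amplitude of the datum. Suppose that the planar law holds for the data $sg$, where $s=1,\frac12,\frac13,\dots$. Let either $g$ and $\zeta$ be Lipschitz, or $g\in L^\infty(\sigma)$ and $\zeta=1$. Take $\xi=\zeta(1-w_\e)$ in \eqref{local} and $\xi=\zeta u_\e$ in \eqref{weq}. Adding, we obtain
\begin{equation}\label{recip}
\frac1\e\io\zeta F_\e'(u_\e)-\ig\zeta\psi_\e p_\e=\frac1\e\io\zeta w_\e\big(F_\e'(u_\e)-u_\e\big)-\e\io\nabla\zeta\cdot\big((1-w_\e)\nabla u_\e+u_\e\nabla w_\e\big).
\end{equation}
Since $|u_\e|\le Cs$, the first term on the right is at most $(Cs^2+o(1))\Ce$ in absolute value, with $C$ independent of $s$. The second term vanishes if $\zeta=1$. If $g$ is Lipschitz, then $J_\e[u_\e]\le J_\e[\psi_\e w_\e]\le C\Ce$. In that case the second term is $O((\e\Ce)^{1/2})$, which is $o(\Ce)$ by \eqref{lowerC}.

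Put $\bar g=\ig\theta g\big/\ig\theta$, and let $\tau=T(\theta,sg-c)$. By \eqref{stern},
\[
q(\tau)=\theta\big(sg-c+q(\tau)-\tau\big)=\theta(sg-c)+O(s^2).
\]
Then \eqref{balance} gives $c=s\bar g+O(s^2)$. We insert this in the left side of \eqref{recip}, using (P1), (P2), \eqref{swap} and \eqref{lowerC}. The result is
\[
\limsup_{\e\downarrow0}\ \frac s{\Ce}\left|\ig\zeta(g-\bar g)(p_\e-\theta)\right|\le Cs^2 .
\]
Dividing by $s$ and letting $s\to0$, we conclude that
\begin{equation}\label{nec}
\ig\zeta\,(g-\bar g)(p_\e-\theta)=o(\Ce).
\end{equation}

Since $n\ge2$, the measure $\theta\sigma$ has no atoms. So there is a Lipschitz function $g_1$ with $\overline{g_1}=0$ and $\overline{g_1^2}>0$. Applying \eqref{nec} to $(g,\zeta)=(g_1,g_1)$ and to $(g,\zeta)=(g_1^2,1)$, we find
\[
\ig g_1^2p_\e=\overline{g_1^2}\ig\theta+o(\Ce)\qquad\text{and}\qquad\ig g_1^2p_\e=\overline{g_1^2}\;\Ce+o(\Ce).
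\]
Hence $\Ce\to\ig\theta$, which proves the necessity in (i).

If the planar law holds for all $g\in L^\infty(\sigma)$, then \eqref{nec} with $\zeta=1$ now gives $\ig gp_\e\to\ig g\theta$ for all such $g$. Thus $p_\e$ converges weakly in $L^1(\sigma)$. By the Dunford--Pettis theorem it is uniformly integrable. This completes the proof of Theorem~\ref{criterion}. \qed

\subsection{Proof of Theorem~\ref{main}}

(i) Since $0\le p_\e\le\lambda_\e$, the $p_\e$ are uniformly integrable, and Theorem~\ref{criterion}(ii) applies. The traces converge by Proposition~\ref{integrable}.

\medskip
(ii) If $\eta_\e\equiv0$, the trace equals $g$, and Lemma~\ref{reduction} lets us replace $\lambda_\e$ by a large constant. So we assume $\eta_\e>0$. Let $W$ solve $\e^2\Delta W=W$ with $W-1\in H_0^1(\Omega)$. Comparison with $(1-\dist(x,\partial\Omega)/\e)_+$ gives $\|W\|_\e\le C$. By (A3), $P=\e\partial_\nu W$ satisfies
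\[
\ig P^2\le C\big(\e^2\|\nabla W\|_{L^2}^2+\|\nabla W\|_{L^2}\|W\|_{L^2}\big)\le C .
\]
We have $\langle W,\xi\rangle_\e=\ig P\xi$, and the trace of $W-w_\e$ is $p_\e/\lambda_\e$. Therefore
\[
0\le\|W-w_\e\|_\e^2=\ig(P-p_\e)\frac{p_\e}{\lambda_\e},\qquad\text{whence}\qquad\ig\frac{p_\e^2}{\lambda_\e}\le\ig\frac{P^2}{\lambda_\e}.
\]
Since $\sup\lambda_\e\le C\inf\lambda_\e$, the $p_\e$ are bounded in $L^2(\sigma)$. Theorem~\ref{criterion}(ii) gives the planar law.

For the traces, let $\tilde\psi$ be any Lipschitz function. Then
\[
\ig\lambda_\e(u_\e-\psi_\e)^2\le2J_\e[\tilde\psi\hat w_\e]\le C_{\tilde\psi}+\ig\lambda_\e(\tilde\psi\hat w_\e-\psi_\e)^2 .
\]
Dividing by $\inf\lambda_\e\to\infty$ gives $\limsup\ig(\phi_\e-g)^2\le C\ig(\tilde\psi-g+c)^2$. The right side can be made arbitrarily small.

\medskip
(iii) We may assume $D\neq\emptyset$. Let $v_\e=e^{-\dist(x,D)/\e}$. By (A2),
\[
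\int_{\R^n}\big(\e|\nabla v_\e|^2+\e^{-1}v_\e^2\big)\le\frac2\e\int_0^\infty\frac2\e e^{-2r/\e}\,\big|\{\dist(\cdot,D)<r\}\big|\,dr\longrightarrow2\sigma(D).
\]
Since $v_\e=1$ on $D$, \eqref{cal3} gives $\|v_\e\|_\e^2\le\sigma(D)+o(1)$. Let $w_\e'$ be the minimizer in \eqref{cap} for the coefficient $\lambda_\e\mathbf 1_{\Gamma\setminus D}$. By Proposition~\ref{integrable}, that minimum tends to $\int_{\Gamma\setminus D}\theta$. Using $\max\{v_\e,w_\e'\}$ as a competitor, we get
\[
\limsup_{\e\downarrow0}\Ce\le\sigma(D)+\int_{\Gamma\setminus D}\theta=\ig\theta .
\]
Now \eqref{lowerC} and Theorem~\ref{criterion}(i) give the planar law.

\medskip
(iv) Along any subsequence on which $c_\e$ converges, Proposition~\ref{integrable} gives $u_\e\to0$ in $L^2(\sigma)$. Taking $\xi=1$ in \eqref{local} yields $\ig\lambda_\e(g-c_\e-u_\e)=0$. After division by $\ig\lambda_\e$, this shows that $c_\e\to\ig\hat\lambda g$. Together with \eqref{interior}, this completes the proof of Theorem~\ref{main}. \qed

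\section{A domain with no interior limit: Proof of Theorem~\ref{example}}\label{sec5}

Let $x_k=(-1)^ke_1$. Let $g$ be Lipschitz, with $|g|\le A$ and $g=\pm A$ on $B_{1/4}(\pm e_1)$. Put $R_1=1/4$. Given $R_k$, choose $\e_k\in(0,R_k)$ and set
\[
r_k=4^{-k}\e_k,\qquad n_k=\lceil2^{-k}r_k^{1-n}\rceil,\qquad R_{k+1}=r_k .
\]
For fixed $k$, $n_k\e_k^n\to0$ as $\e_k\to0$. So we can take $\e_k$ small enough that the shell $\{R_k/2<|x-x_k|<R_k\}$ contains $n_k$ disjoint balls of radius $\e_k$. We call the concentric closed balls of radius $r_k$ the holes of generation $k$. Let $\Omega$ be $B_2(0)$ minus all the holes and the two points $\pm e_1$. This is a domain, its boundary is smooth except at $\pm e_1$, and its area is finite because $\sum_kn_kr_k^{n-1}<\infty$.

Fix $k$, and write $\e=\e_k$, $r=r_k$, $u=u_\e$ and $\delta=g(x_k)-c_\e$. Let $\Sigma$ be the union of $\partial B_2(0)$, the holes of the earlier generations, and the balls $B_\e(\pm e_1)$. These two balls contain all later holes. Put
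\[
v=(g-g(x_k))\big(1-\dist(\cdot,\Sigma)/\e\big)_+ .
\]
Then $v=g-g(x_k)$ on all of $\Gamma$, because both sides vanish on the holes of generation $k$. The earlier holes have radii larger than $\e$ and bounded total area. So the support of $v$ in $\Omega$ has volume at most $C\e$, and $\|v\|_\e\le C$, with $C$ independent of $k$.

The function $\xi=u-\delta-v$ has zero trace, so it may be used in \eqref{local}. The constant $\delta$ drops out, because $\io F_\e'(u)=0$. We obtain $k_0\|u\|_\e^2\le C\|u\|_\e\|v\|_\e$, and hence
\begin{equation}\label{upper}
\|u\|_\e\le C .
\end{equation}

Now consider the annulus $Q\subset\Omega$ with radii $r$ and $\e$ around a hole of generation $k$. On its inner sphere, $u=\delta$. In polar coordinates, for $r<s<\e$,
\[
\delta^2\le2u(s\omega)^2+2r^{2-n}\log(\e/r)\int_r^\e|\partial_\varrho u(\varrho\omega)|^2\varrho^{n-1}d\varrho .
\]
Average over $\omega\in S^{n-1}$ and $s\in(\e/2,\e)$, and use $\e^{2-n}\le r^{2-n}$. This gives
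\[
\delta^2\le C\e^{-1}r^{2-n}\log(\e/r)\int_Q\big(\e|\nabla u|^2+\e^{-1}u^2\big).
\]
Summing over the $n_k$ disjoint annuli, we get
\[
\|u\|_\e^2\ge\frac{\delta^2\,n_kr^{n-1}\,(\e/r)}{C\log(\e/r)}\ge\frac{2^k}{Ck}\,\delta^2 .
\]
With \eqref{upper}, this shows that $c_{\e_k}-(-1)^kA\to0$. The theorem follows from \eqref{interior}. \qed

\section{Dependence on the Stern layer: Proof of Theorem~\ref{turning}}\label{sec6}

The equation $F(t-y)=F(-t-y)$ is equivalent to $\Psi(t,y)=0$, where
\[
\Psi(t,y)=\sum_{i=1}^Im_ie^{z_iy}\sinh(z_it)=\sum_{j=1}^K\big(m_j^+e^{k_jy}-m_j^-e^{-k_jy}\big)\sinh(k_jt).
\]
For $t>0$ we have $\partial_y\Psi>0$, and $\Psi\to\pm\infty$ as $y\to\pm\infty$. So $Y$ is well defined and analytic, and $\Psi(t,y)$ is $y-Y(t)$ times a positive analytic function. The implicit function theorem, applied to $\Psi/t$ at $(0,0)$, gives
\begin{equation}\label{small}
Y(t)=-\frac{S}{6\sum_im_iz_i^2}\,t^2+O(t^4)\quad\text{as }t\to0 .
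\end{equation}
The coefficient of $\sinh(k_jt)$ has the sign of $y-\ell_j$. These coefficients are never all zero: otherwise $Y\equiv y$, so $y=0$ by \eqref{small}, which is the excluded case. Hence
\begin{equation}\label{large}
\text{for large $t$, \ $Y(t)-y$ has the sign of the last nonzero term of }(\ell_j-y)_j .
\end{equation}
In particular, $Y(t)\to\ell_K$ as $t\to\infty$.

Let $s(y)$ be the number of sign changes of $(\ell_j-y)_j$, with zeros ignored. Let $Z(y)$ count the positive roots of $Y(t)=y$ with multiplicity, and let $Z_0(y)\ge1$ be the order of the zero of $\Psi(\cdot,y)$ at $t=0$. As a sum of exponentials, the odd function $\Psi(\cdot,y)$ has $2s(y)+1$ sign changes in its coefficients. By (A4),
\begin{equation}\label{count}
Z(y)+\tfrac12\big(Z_0(y)-1\big)\le s(y).
\end{equation}

(i) Here $s(y)\le1$ for all $y$, so $Y$ has no critical point. For $y=Y(1)$, the signs of $(\ell_j-y)$ must pass from $-$ to $+$. By \eqref{large}, $Y(t)>Y(1)$ for large $t$. Hence $Y'>0$.

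\medskip
(ii) Here $s(y)\le2$, and $s(y)=2$ only for the sign pattern $(-,+,-)$.

Suppose that $Y'(t_*)=0$, and let $y=Y(t_*)$. By \eqref{count}, $s(y)=2$, and $t_*$ is a double root and the only positive root of $Y=y$. By \eqref{large}, $Y(t)<y$ for all $t\ne t_*$. Thus every critical point is a strict global maximum. It follows that $t_*$ is the only critical point, with $Y'>0$ before it and $Y'<0$ after it. In particular, $Y>0$ near $t=0$, so $S\le0$ by \eqref{small}. If $S$ were zero, we would have $Z_0(0)\ge5$. Then \eqref{count} would force $s(0)=2$ and $Z(0)=0$, and \eqref{large} would give $Y<0$ everywhere, a contradiction. Hence $S<0$.

Suppose instead that $Y$ has no critical point. Either $\ell_K=-\infty$, or $\ell_K$ is finite and the last $\ell_j$ different from $\ell_K$ exceeds it. By \eqref{large}, $Y$ tends to $\ell_K$ from above in both cases. So $Y'<0$ everywhere, and $S\ge0$ by \eqref{small}. This proves (ii).

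\medskip
(iii) Fix $0<t_1<\dots<t_{K-2}$. The $K-1$ linear equations
\[
\sum_jA_jk_j=0,\qquad\sum_jA_j\sinh(k_jt_l)=0\quad(1\le l\le K-2)
\]
have a nonzero solution $(A_1,\dots,A_K)$. The function $\sum_jA_j\sinh(k_jt)$ then has at least $2K-1$ real zeros, counted with multiplicity. By (A4), no $A_j$ vanishes. Take $m_j=|A_j|$ and $z_j=k_j\operatorname{sgn}A_j$. This electrolyte is neutral, and its nonconstant analytic function $Y$ vanishes at $0,t_1,\dots,t_{K-2}$. So $Y$ has a local extremum between any two consecutive points of this list. \qed

\begin{remark}
Consider one anion species, of valence $-a$ and concentration $\alpha$, and cations of valences $b_l$ and concentrations $\beta_l$. Then $\ell_j=-\infty$ whenever $k_j\neq a$. By Theorem~\ref{turning}, $c(\gamma)$ has at most one turning point. It has one exactly when
\[
a<\max_lb_l,\qquad S=\sum_l\beta_lb_l^3-\alpha a^3<0,\qquad\phi_0^+>t_* .
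\]
This agrees with the numerical experiments in Section~5 of \cite{LLHLL}. Their non-monotone examples A--D all have $a<\max_lb_l$, with $S=-0.9$, $-1.8$, $-3$ and $-1.5$. In their other examples the sequence $(\ell_j)$ is monotone, except for Case~1 with $a_1=2$, where $S=3$. So $c(\gamma)$ is monotone in all those examples, for every $\phi_0^+$.
\end{remark}

\section{Conclusion}

The one-dimensional formulas \eqref{oneD} are a special case of the law \eqref{law}, which needs only finite perimeter when the Stern layer and the Debye length are comparable. For arbitrary Stern coefficients, the nonlinear law is valid exactly when the linear problem \eqref{cap} behaves as it does at a flat wall. For the Dirichlet condition this is true on Lipschitz domains, but finite area alone does not suffice.

Our results concern the leading order. They give no rate of convergence, and they do not contain the curvature correction obtained in \cite{LyuLin} for smooth domains. The boundary condition is imposed on the reduced boundary, so electrodes of zero thickness are not covered. We also leave open the maximal number of turning points of $c(\gamma)$ when $K\ge4$.

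\section*{Appendix}

We state here the standard results quoted in the proofs.

\medskip\noindent\textbf{(A1)} \cite[Chapter 3]{AFP} Let $\Omega$ be a bounded set of finite perimeter, with indicator function $\chi$. Then \eqref{gauss} holds for Lipschitz $v$, and
\[
\sigma(\Gamma)=\sup\Big\{\ig X\cdot\nu:\ X\in C_c^1,\ |X|\le1\Big\},\qquad\|\chi(\cdot-y)-\chi\|_{L^1}\le\ig|y\cdot\nu| .
\]
At each $x\in\Gamma$, as $r\to0$, the sets $(\Omega-x)/r$ converge in $L^1_{\rm loc}$ to $\{y:y\cdot\nu(x)<0\}$, and $r^{1-n}\sigma(B_r(x))$ has a finite limit.

\medskip\noindent\textbf{(A2)} \cite[Theorem 3.2.39]{Fe} If a compact set $D\subset\R^n$ is a Lipschitz image of a bounded subset of $\R^{n-1}$, then $|\{\dist(\cdot,D)<r\}|/(2r)\to\mathcal H^{n-1}(D)$ as $r\to0$. This applies to closed subsets of the boundary of a bounded Lipschitz domain. (For $n=1$ such sets are finite and the statement is obvious.)

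\medskip\noindent\textbf{(A3)} (Rellich and Ne\v cas; see \cite[Chapter 5]{Ne} or \cite[Chapter 4]{McL}.) Let $\Omega$ be a bounded Lipschitz domain, and let $v\in H_0^1(\Omega)$ with $\Delta v\in L^2(\Omega)$. Then $\partial_\nu v\in L^2(\sigma)$, and for every smooth vector field $X$,
\[
\ig(X\cdot\nu)|\partial_\nu v|^2=\io\big(2(X\cdot\nabla v)\Delta v+2(DX\,\nabla v)\cdot\nabla v-(\dv X)|\nabla v|^2\big).
\]
Choosing $X$ with $X\cdot\nu\ge1$ gives $\ig|\partial_\nu v|^2\le C_\Omega\big(\|\nabla v\|_{L^2}^2+\|\nabla v\|_{L^2}\|\Delta v\|_{L^2}\big)$.

\medskip\noindent\textbf{(A4)} (Descartes' rule for exponential sums \cite[Part V, Chapter 1]{PS}.) Let $\mu_1<\dots<\mu_p$, and let the real numbers $a_j$ be not all zero. The number of real zeros of $\sum_ja_je^{\mu_jt}$, counted with multiplicity, is at most the number of sign changes of $(a_j)$.

\begin{thebibliography}{99}
\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.
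\bibitem{BCB} M. Z. Bazant, K. T. Chu and B. J. Bayly, \emph{Current-voltage relations for electrochemical thin films}, SIAM J. Appl. Math., 65, 1463--1484, 2005.
\bibitem{BS} H. Brezis and W. A. Strauss, \emph{Semi-linear second-order elliptic equations in $L^1$}, J. Math. Soc. Japan, 25, 565--590, 1973.
\bibitem{CM} D. Cioranescu and F. Murat, \emph{A strange term coming from nowhere}, in Topics in the Mathematical Modelling of Composite Materials, Birkh\"auser, 45--93, 1997.
\bibitem{CIL} P. Constantin, M. Ignatova and F.-N. Lee, \emph{Interior electroneutrality in Nernst--Planck--Navier--Stokes systems}, arXiv:2011.15057.
\bibitem{CG} R. Cristoferi and G. Gravina, \emph{On the relaxation of functionals with contact terms on non-smooth domains}, arXiv:2010.03212.
\bibitem{Da} D. Daners, \emph{Robin boundary value problems on arbitrary domains}, Trans. Amer. Math. Soc., 352, 4207--4236, 2000.
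\bibitem{Dav} J. D\'avila, \emph{On an open question about functions of bounded variation}, Calc. Var. Partial Differential Equations, 15, 519--527, 2002.
\bibitem{Fe} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.
\bibitem{Gr} D. C. Grahame, \emph{The electrical double layer and the theory of electrocapillarity}, Chem. Rev., 41, 441--501, 1947.
\bibitem{Lee} C.-C. Lee, \emph{The charge conserving Poisson--Boltzmann equations: existence, uniqueness and maximum principle}, J. Math. Phys., 55, 051503, 2014.
\bibitem{LHLL} C.-C. Lee, H. Lee, Y. Hyon, T.-C. Lin and C. Liu, \emph{New Poisson--Boltzmann type equations: one-dimensional solutions}, Nonlinearity, 24, 431--458, 2011.
\bibitem{LLHLL} C.-C. Lee, H. Lee, Y. Hyon, T.-C. Lin and C. Liu, \emph{Boundary layer solutions of charge conserving Poisson--Boltzmann equations: one-dimensional case}, Commun. Math. Sci., 14, 911--940, 2016; arXiv:1504.06951.
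\bibitem{LinLyu} T.-C. Lin and J.-H. Lyu, \emph{Two spectral scales of the charge-conserving Poisson--Boltzmann linearization at an electroneutral boundary-layer equilibrium: PNP stability and non-neutral perturbations}, arXiv:2612.39592.
\bibitem{LyuLin} J.-H. Lyu and T.-C. Lin, \emph{Asymptotic analysis of boundary layer solutions to Poisson--Boltzmann type equations in general bounded smooth domains}, arXiv:2506.20953.
\bibitem{McL} W. McLean, \emph{Strongly Elliptic Systems and Boundary Integral Equations}, Cambridge University Press, 2000.
\bibitem{MW} A. Mellet and Y. Wu, \emph{$\Gamma$-convergence of some nonlocal perimeters in bounded subsets of $\R^n$ with general boundary conditions}, arXiv:2202.03549.
\bibitem{Mo} L. Modica, \emph{Gradient theory of phase transitions with boundary contact energy}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, 4, 487--512, 1987.
\bibitem{Ne} J. Ne\v cas, \emph{Direct Methods in the Theory of Elliptic Equations}, Springer, 2012.
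\bibitem{PS} G. P\'olya and G. Szeg\H o, \emph{Problems and Theorems in Analysis II}, Springer, 1976.
\bibitem{WXL} L. Wan, S. Xu, M. Liao, C. Liu and P. Sheng, \emph{Self-consistent approach to global charge neutrality in electrokinetics: a surface potential trap model}, Phys. Rev. X, 4, 011042, 2014.
\end{thebibliography}
\end{document}
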